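\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bA}{\mathbf{A}_{\mathbf{p}}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title[Stability for Convolution on the Heisenberg Group]
{A Short Proof of Quantitative Stability for Convolution on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Neill proved that a triple of functions which comes within a factor $1-\delta$ of equality in the sharp Young inequality on the Heisenberg group, with exponents in $(1,2)$, lies within $O(\sqrt\delta)$ of a compatible triple of $O(\sqrt\delta)$-diffuse Gaussians. We give a short proof by showing that, after a translation, such a triple comes within a factor $1-O(\delta)$ of equality in the Euclidean inequality. The main tool is an alternating product over six permutations, which cancels the unknown phases of the functions and leaves only the symplectic form. No qualitative stability theorem on the Heisenberg group is needed.
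\end{abstract}

\maketitle

\section{Introduction}

Call $\bp=(p_1,p_2,p_3)\in(1,\infty)^3$ \emph{admissible} if $\sum_jp_j^{-1}=2$, that is, if the conjugate exponents $q_j$ satisfy $\sum_jq_j^{-1}=1$. Write $\bff=(f_1,f_2,f_3)\in L^{\bp}$ if each $f_j$ is a complex-valued function in $L^{p_j}$. For admissible $\bp$, the form
\[
\Tr_{\R^n}(\bff):=\iint f_1(x_1)f_2(x_2)f_3(-x_1-x_2)\,dx_1dx_2
\]
obeys the sharp Young inequality of Beckner \cite{Beckner} and Brascamp and Lieb \cite{BL}:
\begin{equation}\label{eq:Young}
|\Tr_{\R^n}(\bff)|\le\bA^n\prod_j\|f_j\|_{p_j},\qquad
\bA:=\prod_jA_{p_j},\qquad A_{p_j}:=p_j^{1/(2p_j)}q_j^{-1/(2q_j)}.
\end{equation}
With $\gamma_j:=\pi q_j$, the maximizers are the triples
\begin{equation}\label{eq:maximizers}
\Gamma_j(x)=c_j\,e^{-\gamma_j|L(x-y_j)|^2+i\xi\cdot x},
\end{equation}
where $c_j\in\Cx\setminus\{0\}$, $L\in Gl(n)$, $\xi\in\R^n$, and $y_1+y_2+y_3=0$. Christ showed that this description is stable. We state his theorem for normalized functions; see also \cite[Theorem 1.1]{ONeill}.

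\begin{theorem}[Christ \cite{ChristSY}]\label{thm:Euclid}
Let $n\ge1$ and let $K\subset(1,2)^3$ be compact. There is $C>0$ such that if $\bp\in K$ is admissible, $\delta>0$, $\|f_j\|_{p_j}=1$, and $|\Tr_{\R^n}(\bff)|\ge(1-\delta)\bA^n$, then some triple \eqref{eq:maximizers} satisfies $\|\Gamma_j\|_{p_j}=1$ and $\|f_j-\Gamma_j\|_{p_j}\le C\sqrt\delta$ for all $j$.
\end{theorem}

Our subject is the corresponding statement for the Heisenberg group $\He^d$. This is $\R^{2d}\times\R$ with Lebesgue measure and the product
\[
(x,t)(x',t')=(x+x',\,t+t'+x\cdot Jx'),\qquad J=\begin{pmatrix}0&I_d\\-I_d&0\end{pmatrix}.
\]
Its convolution form is
\[
\Tr_{\He^d}(\bff):=\iint f_1(z_1)f_2(z_2)f_3(z_2^{-1}z_1^{-1})\,dz_1dz_2.
\]
By work of Klein and Russo \cite{KR} and Beckner \cite{Beckner2}, the ratio $|\Tr_{\He^d}(\bff)|/\prod_j\|f_j\|_{p_j}$ has supremum $\bA^{2d+1}$, which is not attained. The ratio is invariant under the group $\Sigma$ generated by the following operations:
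\begin{itemize}
\item scaling and modulation, $f_j\mapsto c_je^{i\xi\cdot x}f_j$, with $c_j\in\Cx\setminus\{0\}$ and $\xi\in\R^{2d}$;
\item translation, $f_j\mapsto f_j(u_jzu_{j+1}^{-1})$, with $u_j\in\He^d$ and $u_4=u_1$;
\item dilations and symplectic maps, $f_j\mapsto f_j(rSx,r^2t)$, with $r>0$ and $S^TJS=J$;
\item shears, $f_j\mapsto f_j(x,t+\varphi(x))$, with $\varphi:\R^{2d}\to\R$ linear.
\end{itemize}

We use the terminology of \cite{ChristH}. A \emph{canonical $\epsilon$-diffuse Gaussian} is a function $e^{-|Lx|^2-at^2+ibt}$ whose parameters $L\in Gl(2d)$, $a>0$, $b\in\R$ satisfy\footnote{The arXiv version of \cite{ONeill} prints this condition with $\|L^{-1}\|$ unsquared. Theorem \ref{thm:main} implies that version too: a dilation replaces $(L,a,b)$ by $(rL,r^4a,r^2b)$, and the unsquared quantity tends to $0$ with $r$.}
\begin{equation}\label{eq:diffuse}
\max\{a^{1/2},a,|b|\}\,\|L^{-1}\|^2<\epsilon.
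\end{equation}
A triple is \emph{$\bp$-compatible and $\epsilon$-diffuse} if it is the image under an element of $\Sigma$ of a triple of canonical $\epsilon$-diffuse Gaussians of the form $e^{-\gamma_j|Lx|^2-\gamma_jat^2+ibt}$, with $L,a,b$ independent of $j$.

We give a new proof of the main theorem of \cite{ONeill}.

\begin{theorem}[O'Neill]\label{thm:main}
Let $d\ge1$ and let $K\subset(1,2)^3$ be compact. There is $C>0$ such that whenever $\bp\in K$ is admissible, $\delta\in(0,1)$, and $\bff\in L^{\bp}(\He^d)$ has nonzero components and satisfies
\[
|\Tr_{\He^d}(\bff)|\ge(1-\delta)\bA^{2d+1}\prod_j\|f_j\|_{p_j},
\]
one can find a $\bp$-compatible $C\sqrt\delta$-diffuse triple $\bG$ with
\[
\|f_j-G_j\|_{p_j}<C\sqrt\delta\,\|f_j\|_{p_j},\qquad j=1,2,3.
\]
\end{theorem}

Christ \cite{ChristH} first obtained this conclusion with an unspecified $o(1)$ in place of $C\sqrt\delta$, by analyzing approximate functional equations. O'Neill's proof, the only earlier one we know of, uses that result to reach a neighborhood of a Gaussian triple. It then expands to second order in the functions and in the group law, in the manner of Bianchi and Egnell \cite{BE}. This calls for a refinement of Theorem \ref{thm:Euclid} extracted from its proof, and for an implicit function argument that secures orthogonality to certain Hermite functions. Stability without maximizers has since been studied for Euclidean Brascamp--Lieb inequalities by Ammari and Figalli \cite{AF}.

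We show instead that a translate of $\bff$ nearly maximizes $\Tr_{\R^{2d+1}}$, with deficit $O(\delta)$. Apart from textbook facts, we use only \eqref{eq:Young}, Beckner's sharp Hausdorff--Young inequality on $\R$, and the statement of Theorem \ref{thm:Euclid}. No stability result for $\He^d$ or for twisted convolution is assumed.

Several ingredients have earlier sources. The passage to the norms $\|f_j(x,\cdot)\|_{p_j}$ and the symplectic normalization at the end of the proof are as in \cite{ChristH}. So is the idea of exploiting the antisymmetry of $J$: in \cite[Section 5]{ChristH} two variables are interchanged, which leads to Cauchy's functional equation. Alternating over all six permutations, as we do, leaves no equation to solve. The reduction to twisted convolution by a Fourier transform in $t$ is classical \cite[Chapter XII]{Stein}, and stability for twisted convolution, to which Proposition \ref{prop:untwist} is closely related, was proved by expansion in \cite{ONeillTC}. The route to Young's inequality through the Hausdorff--Young and H\"older inequalities is Beckner's, and was used for stability in \cite{ChristHY}.

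Section \ref{sec:twist} removes the oscillatory factor from a nearly maximal twisted convolution. Section \ref{sec:compare} applies this at every frequency in $t$ to compare $\He^d$ with $\R^{2d+1}$. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}, and Section \ref{sec:variant} allows one exponent to equal $2$.

In Sections \ref{sec:twist}--\ref{sec:proof}, $\bp\in K$ is admissible, and $c,C$ denote positive constants that depend only on $d$ and $K$ and may change from line to line. Matrix norms are operator norms.

\section{Removing the Twisting Factor}\label{sec:twist}

For a real antisymmetric $2d\times2d$ matrix $\Omega$ and $\bh\in L^{\bp}(\R^{2d})$, set
\[
T_\Omega(\bh):=\bA^{-2d}\iint h_1(x_1)h_2(x_2)h_3(-x_1-x_2)\,e^{ix_1\cdot\Omega x_2}\,dx_1dx_2.
\]
By \eqref{eq:Young}, with $|\bh|=(|h_1|,|h_2|,|h_3|)$,
\begin{equation}\label{eq:Tbound}
|T_\Omega(\bh)|\le T_0(|\bh|)\le\prod_j\|h_j\|_{p_j}.
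\end{equation}
For $L\in Gl(2d)$, let $g_j^L$ be the positive multiple of $e^{-\gamma_j|Lx|^2}$ with $\|g_j^L\|_{p_j}=1$.

\begin{proposition}\label{prop:untwist}
Let $\eta>0$, and suppose that for $j=1,2,3$,
\[
\|h_j\|_{p_j}\le1,\qquad\big\||h_j|-g_j^L\big\|_{p_j}\le\eta,\qquad\re T_\Omega(\bh)\ge1-\eta^2.
\]
Then
\[
\min\{1,\|L^{-T}\Omega L^{-1}\|\}\le C\eta\qquad\text{and}\qquad\re T_0(\bh)\ge1-C\eta^2.
\]
\end{proposition}

We work under these hypotheses for the rest of the section. Replacing $h_j$ by $|\det L|^{-1/p_j}h_j\circ L^{-1}$ and $\Omega$ by $L^{-T}\Omega L^{-1}$, we may take $L$ to be the identity, and we write $g_j$ for $g_j^L$. We may also assume that $\eta$ is smaller than a suitable constant, as both conclusions are otherwise trivial.

Give $\Lambda:=\{\bx\in(\R^{2d})^3:x_1+x_2+x_3=0\}$ the measure $\bA^{-2d}dx_1dx_2$. Each of the six permutations $\tau\bx=(x_{\tau(1)},x_{\tau(2)},x_{\tau(3)})$ preserves this measure. On $\Lambda$, antisymmetry gives
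\begin{equation}\label{eq:omega}
\omega(\bx):=x_1\cdot\Omega x_2=x_2\cdot\Omega x_3=x_3\cdot\Omega x_1,\qquad\omega(\tau\bx)=\sgn(\tau)\,\omega(\bx).
\end{equation}
Write $h_j=|h_j|\theta_j$ with $|\theta_j|\equiv1$, and put
\[
H(\bx):=\prod_j|h_j(x_j)|,\qquad\Theta(\bx):=\prod_j\theta_j(x_j),\qquad Z:=\Theta e^{i\omega}.
\]
Then $T_\Omega(\bh)=\int_\Lambda HZ$ and $|1-Z|^2=2-2\re Z$. Hence \eqref{eq:Tbound} and the hypotheses give
\begin{equation}\label{eq:phase}
1-\eta^2\le\int_\Lambda H\le1,\qquad\int_\Lambda H|1-Z|^2\le2\eta^2.
\end{equation}

\begin{lemma}\label{lem:small}
$\|\Omega\|\le C\eta$.
\end{lemma}

\begin{proof}
Given $j$ and $k$, exactly one even and one odd permutation satisfy $\tau(j)=k$. Every factor $\theta_j(x_k)$ therefore cancels from the alternating product of the numbers $Z(\tau\bx)$, and by \eqref{eq:omega},
\begin{equation}\label{eq:six}
\prod_\tau Z(\tau\bx)^{\sgn(\tau)}=e^{6i\omega(\bx)}.
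\end{equation}
All six factors have modulus one, so $\phi:=|1-e^{6i\omega}|^2\le6\sum_\tau|1-Z\circ\tau|^2$. With $H_*:=\min_\tau H\circ\tau$, it follows from \eqref{eq:phase} that
\begin{equation}\label{eq:upper}
\int_\Lambda H_*\phi\le72\eta^2.
\end{equation}

To bound this integral from below, let $B:=\{\bx\in\Lambda:|x_1|,|x_2|\le1\}$ and $m:=\min\{1,\|\Omega\|\}$. Then
\begin{equation}\label{eq:phi}
\sup_B\phi\le36m^2,\qquad\int_B\phi\ge cm^2.
\end{equation}
The first bound is immediate. For the second, note that
\[
\int_{|x_1|\le1}|1-e^{ix_1\cdot\xi}|^2dx_1\ge c\min\{1,|\xi|^2\}.
\]
This is clear for $|\xi|\le1$, and for $|\xi|\ge1$ the left side is continuous, positive, and has a positive limit at infinity. Take $\xi=6\Omega x_2$, and choose a unit vector $v$ with $|\Omega x_2|\ge\|\Omega\|\,|v\cdot x_2|$ for all $x_2$. The right side is then at least $cm^2|v\cdot x_2|^2$ for $|x_2|\le1$, and integration in $x_2$ proves \eqref{eq:phi}.

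Let $P(\bx):=\prod_jg_j(x_j)$. Changing one factor at a time and using \eqref{eq:Tbound}, we get $\int_\Lambda|H-P|\le3\eta$. On $B$ we have $P\circ\tau\ge c$ for all $\tau$, and so $H_*\ge c-\sum_\tau|H-P|\circ\tau$. By \eqref{eq:upper} and \eqref{eq:phi},
\[
72\eta^2\ge c\int_B\phi-18\eta\sup_B\phi\ge(c-C\eta)m^2.
\]
Since $\eta$ is small, $m\le C\eta<1$, and thus $\|\Omega\|=m\le C\eta$.
\end{proof}

\begin{lemma}\label{lem:remove}
$\int_\Lambda H|1-e^{i\omega}|^2\le C\eta^2$.
\end{lemma}

\begin{proof}
Let $r_j:=\big||h_j|-g_j\big|$, so that $\|r_j\|_{p_j}\le\eta$, and multiply out the bound $H\le\prod_j(g_j+r_j)(x_j)$. A term with at least two factors $r_j$ contributes at most $4\eta^2$, by \eqref{eq:Tbound}. Every other term contains $g_k(x_k)g_l(x_l)$ for some $k\ne l$. By \eqref{eq:omega} and Lemma \ref{lem:small},
\[
|1-e^{i\omega}|^2\le\omega^2\le C\eta^2|x_k|^2|x_l|^2.
\]
As $\big\||x|^2g_j\big\|_{p_j}\le C$ for each $j$, \eqref{eq:Tbound} bounds the contribution of such a term by $C\eta^2$.
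\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:untwist}]
Lemma \ref{lem:small} gives the first conclusion. Since $|1-\Theta|\le|1-Z|+|1-e^{i\omega}|$, \eqref{eq:phase} and Lemma \ref{lem:remove} give
\[
\re T_0(\bh)=\int_\Lambda H-\frac12\int_\Lambda H|1-\Theta|^2\ge1-C\eta^2.\qedhere
\]
\end{proof}

\section{Comparison With Euclidean Convolution}\label{sec:compare}

For $\bff\in L^{\bp}(\R^{2d+1})$ and $\lambda\in\R$, define triples $\bF$ and $\bff^\lambda$ on $\R^{2d}$ by
\[
F_j(x):=\|f_j(x,\cdot)\|_{L^{p_j}(\R)},\qquad f_j^\lambda(x):=A_{p_j}^{-1}\int_\R f_j(x,t)e^{-2\pi i\lambda t}\,dt.
\]
Since $p_j\le2$, the sharp Hausdorff--Young inequality \cite{Beckner} applies in $t$ and states that
\begin{equation}\label{eq:HY}
\Big(\int_\R|f_j^\lambda(x)|^{q_j}d\lambda\Big)^{1/q_j}\le F_j(x)\qquad\text{for almost every }x.
\end{equation}
As usual, $f_j^\lambda(x)$ is defined first for Schwartz functions and then, by \eqref{eq:HY} and density, as a measurable function of $(x,\lambda)$ in general. We take it to be zero where $F_j(x)=0$. H\"older's inequality in $\lambda$, followed by \eqref{eq:HY} and \eqref{eq:Tbound}, yields
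\begin{equation}\label{eq:chain}
\int_\R T_0(|\bff^\lambda|)\,d\lambda\le T_0(\bF)\le\prod_j\|f_j\|_{p_j}.
\end{equation}
Moreover,
\begin{equation}\label{eq:slices}
\Tr_{\He^d}(\bff)=\bA^{2d+1}\int_\R T_{-2\pi\lambda J}(\bff^\lambda)\,d\lambda,\qquad
\Tr_{\R^{2d+1}}(\bff)=\bA^{2d+1}\int_\R T_0(\bff^\lambda)\,d\lambda.
\end{equation}
For Schwartz functions these identities follow from Fourier inversion in the last variable of $f_3$, and \eqref{eq:chain} extends them to $L^{\bp}$.

The aim of this section is the following comparison.

\begin{proposition}\label{prop:compare}
Let $\delta\in(0,1)$, $\|f_j\|_{p_j}=1$, and $\re\Tr_{\He^d}(\bff)\ge(1-\delta)\bA^{2d+1}$. After a translation in $\Sigma$ is applied to $\bff$, there is $L\in Gl(2d)$ such that, with $\kappa:=\|L^{-T}JL^{-1}\|$,
\begin{gather}
\|F_j-g_j^L\|_{p_j}\le C\sqrt\delta,\qquad j=1,2,3,\label{eq:profile}\\
\re\Tr_{\R^{2d+1}}(\bff)\ge(1-C\delta)\bA^{2d+1},\label{eq:euclid}\\
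\int_\R\min\{1,\kappa|\lambda|\}^2\,|T_0(\bff^\lambda)|\,d\lambda\le C\delta.\label{eq:freq}
\end{gather}
\end{proposition}

We want to use Proposition \ref{prop:untwist} with the same centered Gaussians for every $\lambda$. The next lemma makes this possible, by comparing each $|f_j^\lambda|$ with a multiple of $F_j$.

\begin{lemma}\label{lem:factor}
If $\|f_j\|_{p_j}=1$, there is a measurable factorization $f_j^\lambda=M_j(\lambda)h_j^\lambda$, valid for almost every $\lambda$, in which $M_j\ge0$, $\|M_j\|_{L^{q_j}(\R)}\le1$, $\|h_j^\lambda\|_{p_j}\le1$, and
\begin{equation}\label{eq:factor}
\big\||h_j^\lambda|-F_j\big\|_{p_j}^2\le\frac{2}{2-p_j}\big(1-\|h_j^\lambda\|_{p_j}\big).
\end{equation}
\end{lemma}

\begin{proof}
Omit the index $j$. Let $\mu$ be the probability measure $F^p\,dx$, and set $M(\lambda):=\|f^\lambda/F\|_{L^q(\mu)}$. Then $\int M^q\,d\lambda\le1$ by \eqref{eq:HY} and Fubini's theorem. If $M(\lambda)=0$, take $h^\lambda=0$, for which \eqref{eq:factor} is trivial. If $0<M(\lambda)<\infty$, put $h^\lambda:=f^\lambda/M(\lambda)$ and $U:=|h^\lambda|/F$. Thus
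\[
\|h^\lambda\|_p=\|U\|_{L^p(\mu)}\le\|U\|_{L^2(\mu)}\le\|U\|_{L^q(\mu)}=1.
\]
Because $\frac1p=(2-p)+\frac{p-1}q$, H\"older's inequality gives $\|U\|_{L^p(\mu)}\le\|U\|_{L^1(\mu)}^{2-p}$. Consequently
\[
\big\||h^\lambda|-F\big\|_p^2=\|U-1\|_{L^p(\mu)}^2\le\|U-1\|_{L^2(\mu)}^2
\le2-2\|U\|_{L^1(\mu)}\le2\big(1-\|h^\lambda\|_p^{1/(2-p)}\big),
\]
and Bernoulli's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
By \eqref{eq:chain} and \eqref{eq:slices}, $T_0(\bF)\ge1-\delta$. Apply Theorem \ref{thm:Euclid} on $\R^{2d}$ and take absolute values of the resulting Gaussians. This gives $L$ and $y_1+y_2+y_3=0$ with $\|F_j(\cdot+y_j)-g_j^L\|_{p_j}\le C\sqrt\delta$. The translation with $u_1=(y_1,0)$, $u_2=(0,0)$, $u_3=(-y_2,0)$ preserves $\Tr_{\He^d}(\bff)$ and replaces $F_j$ by $F_j(\cdot+y_j)$. After applying it, we have \eqref{eq:profile}.

Factor the translated functions by Lemma \ref{lem:factor}, and set
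\[
w:=M_1M_2M_3,\qquad\varepsilon(\lambda):=1-\re T_{-2\pi\lambda J}(\bh^\lambda).
\]
Then $\int w\le1$ by H\"older's inequality, and $\varepsilon(\lambda)\ge1-\|h_j^\lambda\|_{p_j}\ge0$ for each $j$ by \eqref{eq:Tbound}. By \eqref{eq:slices}, the hypothesis says that $\int w(1-\varepsilon)\ge1-\delta$. Hence
\begin{equation}\label{eq:weights}
\int w\ge1-\delta,\qquad\int w\,(\delta+\varepsilon)\le2\delta.
\end{equation}
Also, \eqref{eq:profile} and \eqref{eq:factor} give
\begin{equation}\label{eq:moduli}
\big\||h_j^\lambda|-g_j^L\big\|_{p_j}^2\le C(\delta+\varepsilon(\lambda)).
\end{equation}
So for almost every $\lambda$, Proposition \ref{prop:untwist} applies to $\bh^\lambda$ with $\Omega=-2\pi\lambda J$ and $\eta^2=C(\delta+\varepsilon(\lambda))$. It yields
\[
\re T_0(\bh^\lambda)\ge1-C(\delta+\varepsilon(\lambda)),\qquad
\min\{1,\kappa|\lambda|\}^2\le C(\delta+\varepsilon(\lambda)).
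\]
Integrate both inequalities against $w$ and use \eqref{eq:weights}. Since $T_0(\bff^\lambda)=w(\lambda)T_0(\bh^\lambda)$, the first gives \eqref{eq:euclid} by \eqref{eq:slices}. Since $|T_0(\bff^\lambda)|\le w(\lambda)$, the second gives \eqref{eq:freq}.
\end{proof}

\section{Completing the Proof}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis and the conclusion are invariant under $\Sigma$. We may therefore assume that $\|f_j\|_{p_j}=1$, that $\Tr_{\He^d}(\bff)>0$, and that \eqref{eq:profile}--\eqref{eq:freq} hold. We may also assume that $\delta$ is smaller than a suitable constant; otherwise any compatible $1$-diffuse triple with unit norms will do, once $C$ is large.

We first construct $\bG$. By \eqref{eq:euclid} and Theorem \ref{thm:Euclid} on $\R^{2d+1}$, there is a maximizer \eqref{eq:maximizers} with unit norms such that $\|f_j-\Gamma_j\|_{p_j}\le C\sqrt\delta$. Completing the square in $t$, we can write
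\[
\Gamma_j(x,t)=\rho_j(x)\,c_je^{i\xi\cdot x}\,\psi_j(t+\varphi(x)-s_j),\qquad\psi_j(t):=e^{-\gamma_jat^2+ibt}.
\]
Here $\rho_j>0$, $\xi\in\R^{2d}$, $a>0$, $b\in\R$, $\varphi$ is linear, $s_1+s_2+s_3=0$, and $c_j$ is chosen with $\|c_j\psi_j\|_{p_j}=1$. Thus $\rho_j(x)=\|\Gamma_j(x,\cdot)\|_{p_j}$, so that $\|\rho_j-F_j\|_{p_j}\le\|\Gamma_j-f_j\|_{p_j}$. Define
\[
G_j(x,t):=g_j^L(x)\,c_je^{i\xi\cdot x}\,\psi_j(t+\varphi(x)-s_j).
\]
By \eqref{eq:profile}, $\|G_j-\Gamma_j\|_{p_j}=\|g_j^L-\rho_j\|_{p_j}\le C\sqrt\delta$, and therefore
\begin{equation}\label{eq:close}
\|f_j-G_j\|_{p_j}\le C\sqrt\delta.
\end{equation}

Next we bound $a$ and $b$. With $\beta:=b/(2\pi)$, the function $G_j^\lambda(x)$ is a constant multiple of
\[
g_j^L(x)\,e^{i\xi\cdot x+2\pi i\lambda(\varphi(x)-s_j)}\,e^{-\pi(\lambda-\beta)^2/(q_ja)}.
\]
The three phases cancel on $\Lambda$, and $\sum_jq_j^{-1}=1$. Hence $T_0(\bG^\lambda)$ is a constant multiple of $e^{-\pi(\lambda-\beta)^2/a}$. Since $\bG$ has the form \eqref{eq:maximizers} and unit norms, \eqref{eq:slices} shows that $|\int T_0(\bG^\lambda)\,d\lambda|=1$. Thus
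\[
|T_0(\bG^\lambda)|=a^{-1/2}e^{-\pi(\lambda-\beta)^2/a}.
\]
By trilinearity, \eqref{eq:chain}, and \eqref{eq:close}, $\int|T_0(\bff^\lambda)-T_0(\bG^\lambda)|\,d\lambda\le C\sqrt\delta$. As $\delta$ is small,
\[
\int_{|\lambda|\ge|\beta|+\sqrt a}|T_0(\bff^\lambda)|\,d\lambda\ge\int_1^\infty e^{-\pi s^2}ds-C\sqrt\delta\ge c.
\]
Now \eqref{eq:freq} gives $\min\{1,\kappa(|\beta|+\sqrt a)\}\le C\sqrt\delta<1$, and so
\begin{equation}\label{eq:ab}
(\sqrt a+|b|)\,\kappa\le C\sqrt\delta.
\end{equation}

It remains to put $\bG$ in canonical form. By the normal form of an invertible antisymmetric matrix, $L^{-T}JL^{-1}=O^TDJDO$, where $O$ is orthogonal and $D=\operatorname{diag}(D_0,D_0)$ with $D_0$ a positive diagonal $d\times d$ matrix. Then $\|D\|^2=\kappa$, the matrix $S:=DOL$ satisfies $S^TJS=J$, and $|Lx|=|D^{-1}Sx|$. Set
\[
r:=a^{1/4},\qquad\tilde L:=(rD)^{-1},\qquad\tilde b:=b/r^2,\qquad
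\tilde G_j(x,t):=e^{-\gamma_j|\tilde Lx|^2-\gamma_jt^2+i\tilde bt}.
\]
We have $(1+|\tilde b|)\|\tilde L^{-1}\|^2=(\sqrt a+|b|)\kappa$. By \eqref{eq:ab}, each $\tilde G_j$ therefore satisfies \eqref{eq:diffuse} with $\epsilon=C\sqrt\delta$. Finally, for some $c_j'\ne0$,
\[
G_j(x,t)=c_j'e^{i\xi\cdot x}\,\tilde G_j\big(rSx,\,r^2(t+\varphi(x)-s_j)\big).
\]
The shifts by $-s_j$ are the translation with $u_1=(0,-s_1)$, $u_2=(0,0)$, $u_3=(0,s_2)$, so $\bG$ is the image of $\tilde{\bG}$ under an element of $\Sigma$. Thus $\bG$ is $\bp$-compatible and $C\sqrt\delta$-diffuse. Together with \eqref{eq:close}, this proves the theorem.
\end{proof}

\section{A Variant at the Endpoint}\label{sec:variant}

Christ \cite{ChristSY} also proved Theorem \ref{thm:Euclid} for each fixed admissible $\bp\in(1,2]^3$, with $C$ depending on $n$ and $\bp$. With this input, our argument recovers the endpoint result of \cite[Section 8]{ONeill} as well.

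\begin{theorem}[O'Neill]
The conclusion of Theorem \ref{thm:main} holds for each admissible $\bp\in(1,2]^3$, with $C$ depending on $d$ and $\bp$.
\end{theorem}

\begin{proof}
At most one exponent equals $2$; say $p_1=2$. Outside Theorem \ref{thm:Euclid}, the strict inequality $p_1<2$ was needed only for \eqref{eq:factor}, which served only to prove \eqref{eq:moduli}. So it suffices to deduce \eqref{eq:moduli} for $j=1$ from the cases $j=2,3$.

Let $k(x):=\bA^{-2d}(|h_2^\lambda|*|h_3^\lambda|)(-x)$. By \eqref{eq:Tbound} and duality, $\|k\|_2\le1$, while $\int|h_1^\lambda|\,k=T_0(|\bh^\lambda|)\ge1-\varepsilon(\lambda)$. Hence $\big\||h_1^\lambda|-k\big\|_2^2\le2\varepsilon(\lambda)$. The same reasoning, applied to the maximizer $(g_1^L,g_2^L,g_3^L)$, shows that $g_1^L(x)=\bA^{-2d}(g_2^L*g_3^L)(-x)$. Using \eqref{eq:Tbound} once more,
\[
\|k-g_1^L\|_2\le\big\||h_2^\lambda|-g_2^L\big\|_{p_2}+\big\||h_3^\lambda|-g_3^L\big\|_{p_3},
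\]
and \eqref{eq:moduli} for $j=1$ follows from the triangle inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} B.~Ammari and A.~Figalli, \emph{Quantitative stability without optimizers: sharp Gaussian approximation for Brascamp--Lieb inequalities}, arXiv:2612.02326.

\bibitem{Beckner} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{Beckner2} W.~Beckner, \emph{Geometric inequalities in Fourier analysis}, in Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton University Press, 1995.

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976), 151--173.

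\bibitem{ChristHY} M.~Christ, \emph{A sharpened Hausdorff--Young inequality}, arXiv:1406.1210.

\bibitem{ChristH} M.~Christ, \emph{On Young's convolution inequality for Heisenberg groups}, arXiv:1706.02005.

\bibitem{ChristSY} M.~Christ, \emph{Young's inequality sharpened}, in Geometric Aspects of Harmonic Analysis (P.~Ciatti and A.~Martini, eds.), Springer INdAM Series \textbf{45}, Springer, 2021.

\bibitem{KR} A.~Klein and B.~Russo, \emph{Sharp inequalities for Weyl operators and Heisenberg groups}, Math. Ann. \textbf{235} (1978), 175--194.

\bibitem{ONeillTC} K.~O'Neill, \emph{A sharpened inequality for twisted convolution}, arXiv:1810.02050.

\bibitem{ONeill} K.~O'Neill, \emph{A quantitative stability theorem for convolution on the Heisenberg group}, Rev. Mat. Iberoam. \textbf{37} (2021), 1861--1884. Numbering refers to arXiv:1907.11986.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

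\end{thebibliography}

\end{document}
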